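# Meyer inequalities for functionals of Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple integral decomposition of a Dirichlet–Ferguson process describes the smoothness of its functionals in $L^2$. We prove the corresponding estimates in $L^p$, $1<p<\infty$. The Sobolev norms of orders one and two are equivalent to the graph norms of the square root of the Fleming–Viot operator and of the operator itself, and the divergence is continuous. Derivatives of every order are controlled when $p\ge2$. The constants depend neither on the state space nor on the parameter of the process. In infinite dimensions there is no hypercontractivity and no lower curvature bound; we use instead the conjugacy of the process, applying the chaotic decomposition under each posterior law. As consequences, we obtain dimension-free bounds for Laguerre Riesz transforms for all admissible parameters, and we determine, up to constants, the error of the best $L^p$ approximation ($p\ge 2$) of a functional by statistics of $n$ observations.

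## 1. Introduction and preliminaries

Let $\alpha$ be a finite measure on a Polish space $A$, with total mass $\theta>0$ and not concentrated at one point. Let $D$ be a *Dirichlet–Ferguson process* (*DF process*) with parameter $\alpha$ [7]: the masses that $D$ gives to the cells $C_0,\dots,C_d$ of a partition have the Dirichlet law with parameters $\alpha(C_0),\dots,\alpha(C_d)$. We write $\mathcal P$ for the class of polynomials in the masses of finitely many sets. It is dense in $L^p(D)$ for $p<\infty$.

Peccati [15] proved that $L^2(D)$ is the orthogonal sum of the spaces $\mathcal M_n(D)$ of multiple integrals $\int h\,dD^{\otimes n}$ with degenerate kernels. He also showed that $\mathcal M_n(D)$ is the $n$th space of orthogonal polynomials of $D$. Let $J_n$ be the projection onto it, and set

$$L=\sum_{n\ge0}\lambda_nJ_n,\qquad \lambda_n=n(n+\theta-1).\tag{1}$$

Then $-L/2$ generates the Fleming–Viot process with parent-independent mutation. The derivatives of $F\in\mathcal P$ are the kernels

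$$\nabla^kF(\mu;x_1,\dots,x_k)=\frac{\partial^k}{\partial s_1\cdots\partial s_k}F\Big(\mu+\sum_i s_i(\delta_{x_i}-\mu)\Big)\Big|_{s=0}.\tag{2}$$

We write $|\nabla^kF|$ for the norm of this kernel in $L^2(\mu^{\otimes k})$, and $\|\nabla^kF\|_p$ for the $L^p$ norm of $|\nabla^kF|$ evaluated at $\mu=D$.

Flint and Torrisi [8] proved an integration by parts formula for $D$. Last and Picker [11] recently built on [15] a Malliavin calculus in $L^2(D)$, with a gradient, a divergence and the generator. On Wiener space, the passage from $L^2$ to $L^p$ is provided by Meyer's inequalities [12], which compare the norms defined by derivatives with those defined by the chaos. The aim of this paper is to prove such inequalities for $D$.

### 1.1. Preliminary example: Beta random variables and conjugate functions

Take $A=\{0,1\}$, so that $x=D(\{1\})$ has the Beta$(\alpha_1,\alpha_0)$ law. Then

$$L=-x(1-x)\partial_x^2+(\theta x-\alpha_1)\partial_x,\qquad |\nabla^kF|=(x(1-x))^{k/2}|F^{(k)}|.$$

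In the variable $r$ defined by $x=\sin^2(r/2)$, we have $|\nabla F|=|dF/dr|$. If $\alpha_0=\alpha_1=1/2$, the eigenfunctions of $L$ are $\cos nr$, and the equivalence of $\|\nabla F\|_p$ and $\|L^{1/2}F\|_p$ is M. Riesz's theorem on conjugate functions.

In general, $r$ has a density $e^{-U}$, and the Bakry–Émery curvature is

$$U''(r)=\frac{2\alpha_1-1}{4\sin^2(r/2)}+\frac{2\alpha_0-1}{4\cos^2(r/2)}.\tag{3}$$

Bakry's extension [2] of Meyer's theorem needs a lower bound on the curvature. By (3), there is none once $0<\alpha(C)<1/2$ for some set $C$ with $\alpha(C)<\theta$. This always happens when $\alpha$ has infinite support. In that case hypercontractivity fails too, as shown by Stannat [16].

### 1.2. Discussion of the main results

Put $\kappa=\theta+1$, $\Lambda=\kappa+L$ and

$$\|F\|_{k,p}=\sum_{m=0}^k\kappa^{(k-m)/2}\|\nabla^mF\|_p.\tag{4}$$

Our main result (Theorem 1) is that, for $k\in\{1,2\}$, $1<p<\infty$ and $F\in\mathcal P$,

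$$\|F\|_{k,p}\le C\|\Lambda^{k/2}F\|_p,\tag{5}$$

$$\|\Lambda^{k/2}F\|_p\le C\|F\|_{k,p},\tag{6}$$

where **$C$ depends only on $k$ and $p$**. This identifies the domains of $L^{1/2}$ and $L$ in $L^p(D)$ as Sobolev spaces. For $k\ge3$, we prove (5) when $p\ge2$ and (6) when $p\le2$. We do not settle the complementary ranges for $k\ge3$.

The adjoint $\delta$ of $\nabla$ is the analogue of the Skorohod integral. We show (Theorem 2) that, for $1<p<\infty$,

$$\|\delta V\|_p\le C_p\big(\|\nabla V\|_p+\sqrt\kappa\,\|V\|_p\big)\tag{7}$$

for the polynomial fields $V$ defined in Section 2. When $\theta\ge1$, the first-order inequalities also take the homogeneous form (Corollary 1)

$$C_p^{-1}\|L^{1/2}F\|_p\le\|\nabla F\|_p\le C_p\|L^{1/2}F\|_p.\tag{8}$$

### 1.3. A motivation from Bayesian nonparametric statistics

Let $X_1,X_2,\dots$ be, given $D$, independent with law $D$. The last section of [15] considers the best approximation of a functional $F$ by statistics of $X_1,\dots,X_n$ under quadratic loss. For other losses, orthogonality is no longer available. Nevertheless, the chaos still determines the error. For $2\le p<\infty$ and $\theta\ge1$, we prove (Corollary 3) that

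$$\inf_T\|F-T(X_1,\dots,X_n)\|_p\ \asymp\ \Big\|\sum_{m\ge1}\frac{\sqrt{\lambda_m}}{\sqrt{\lambda_m}+\sqrt{\theta+n}}\,J_mF\Big\|_p\tag{9}$$

for every $n$, with constants depending only on $p$.

### 1.4. Further remarks and organization of the paper

The main difficulty is (5) for $p>2$. On manifolds, Auscher, Coulhon, Duong and Hofmann [1] treat this range through sharp maximal functions, splitting a function into high and low frequencies on each ball. Their constants depend on the volume doubling constant, and hence on the dimension.

We keep their splitting, but replace balls by the posterior laws of $D$ given $X_1,\dots,X_n$. Each of these is again a DF law, with its own chaotic decomposition, while the operators $\nabla^k$ do not depend on the parameter. This gives local $L^2$ estimates of all orders with no loss in the dimension. The rest comes from Bessel's inequality for Hoeffding decompositions.

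The method for $p<2$ is not ours. It is the obstacle problem argument of Ouyang, Spector and Stockdale [14] for the Euclidean Riesz transform, which we adapt and prove in full.

Section 2 contains the $L^2$ theory and Section 3 the smoothing estimates. The main theorems are proved in Section 4. Section 5 deals with Laguerre expansions, and Section 6 with (9).

## 2. Integration by parts and the $L^2$ theory

Finitely many polynomials are functions of the masses of a single partition, whose cells can be taken to have positive $\alpha$-measure. We may therefore assume that $A=\{0,\dots,d\}$ and that all the weights $\alpha_z$ are positive. **Constants $C$ depend only on the orders of differentiation and the exponents involved, never on $d$ or $\alpha$.**

We use $\mu_1,\dots,\mu_d$ as coordinates on the simplex $\Delta$ of probabilities on $A$. The symbol $\mathbb E_\beta$ denotes integration against the Dirichlet law with parameter $\beta$, and $\mathbb E=\mathbb E_\alpha$.

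A *polynomial field of order $r$* is an array of polynomials $W_c$, indexed by $c\in\{1,\dots,d\}^r$, and identified with the kernel

$$W(\mu;x_1,\dots,x_r)=\sum_cW_c(\mu)\prod_{l=1}^r(\mathbf 1_{\{x_l=c_l\}}-\mu_{c_l}).$$

The field $\nabla W$ has components $\partial_aW_c$. This agrees with (2). Put $g^{ab}=\mu_a\mathbf 1_{\{a=b\}}-\mu_a\mu_b$. With summation over repeated indices, the inner product of $L^2(\mu^{\otimes r})$ is

$$\langle W,W'\rangle=g^{c_1e_1}\cdots g^{c_re_r}W_cW'_e.$$

For every $z\in A$ and every smooth $H$ on $\Delta$,

$$\mathbb E[\mu_z\nabla H(z)]=\mathbb E[(\theta\mu_z-\alpha_z)H].\tag{10}$$

Indeed, for $H=\prod_{y\in A}\mu_y^{m_y}$ we have $\mu_z\nabla H(z)=(m_z-|m|\mu_z)H$. Then (10) is the moment relation $(\alpha_z+m_z)\mathbb EH=(\theta+|m|)\mathbb E[\mu_zH]$. The general case follows by approximation in $C^1$.

For $z=b\ge1$, the left side of (10) equals $\mathbb E[g^{ab}\partial_aH]$. Hence, for a field $V$ of order one,

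$$\mathbb E\langle\nabla F,V\rangle=\mathbb E[F\,\delta V],\qquad \delta V=-g^{ab}\partial_aV_b+(\theta\mu_b-\alpha_b)V_b.\tag{11}$$

The operator $\delta\nabla$ is symmetric. It multiplies a monomial of degree $n$ by $\lambda_n$, up to terms of lower degree. It therefore acts as $\lambda_n$ on the orthogonal polynomials of degree $n$. Moreover, the expression

$$\delta\nabla F=-\int\nabla^2F(x,x)\,\mu(dx)-\int\nabla F\,d\alpha$$

is unchanged when the partition is refined. So these polynomials belong to $\mathcal M_n(D)$, and $\delta\nabla=L$.

**Lemma 1.** *For a polynomial field $W$ of order $r$ and $G\in\mathcal P$,*

$$\mathbb E\langle\nabla W,\nabla^{r+1}G\rangle=\mathbb E\langle W,\nabla^r(L-\lambda_r)G\rangle.\tag{12}$$

*Consequently, with $\pi_m(x)=\prod_{r=0}^{m-1}(x-\lambda_r)$,*

$$\mathbb E\langle\nabla^mF,\nabla^mG\rangle=\mathbb E[F\,\pi_m(L)G].\tag{13}$$

Formula (13) is known in approximation theory; see [3].

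**Proof.** Write $G_e=\partial_{e_1}\cdots\partial_{e_r}G$, and let $G_{e\setminus l}$ be the same expression without $\partial_{e_l}$. Direct calculation shows that $g^{ab}\partial_ag^{ij}$ is the third central moment, under $\mu$, of the indicators of $b$, $i$ and $j$. It is thus symmetric in these three indices.

Apply (10) with $z=b$ to $H=\big(\prod_lg^{c_le_l}\big)W_c\,\partial_bG_e$, and sum over $b$. Using the symmetry just noted, we find that the left side of (12) equals

$$\mathbb E\Big[\prod_lg^{c_le_l}\,W_c\Big(LG_e-\sum_l(\partial_{e_l}g^{ab})\,\partial_a\partial_bG_{e\setminus l}\Big)\Big].$$

Since $g^{ab}$ is quadratic, Leibniz's rule gives

$$(LG)_e=LG_e-\sum_l(\partial_{e_l}g^{ab})\,\partial_a\partial_bG_{e\setminus l}+\big(r(r-1)+r\theta\big)G_e.$$

This proves (12), and (13) follows by induction. $\square$

We shall apply the next lemma to posterior laws.

**Lemma 2.** *Let $\beta$ be a positive parameter with total mass $\vartheta$, and let $\Lambda_\beta=\vartheta+1+L_\beta$ be the associated operator. For $F\in\mathcal P$, $m\ge1$, smooth $H$ and $z\in A$,*

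$$\mathbb E_\beta|\nabla^mF|^2\le\mathbb E_\beta[F\Lambda_\beta^mF]\le C\big(\mathbb E_\beta|\nabla^mF|^2+(\vartheta+1)^m\mathbb E_\beta F^2\big),\tag{14}$$

$$\operatorname{Var}_\beta H\le\vartheta^{-1}\mathbb E_\beta|\nabla H|^2,\tag{15}$$

$$\mathbb E_{\beta+\delta_z}H-\mathbb E_\beta H=\vartheta^{-1}\mathbb E_{\beta+\delta_z}[\nabla H(z)].\tag{16}$$

**Proof.** We may take $\beta=\alpha$. The first inequality in (14) follows from (13) and $0\le\pi_m(\lambda_n)\le\lambda_n^m$.

For the second, suppose first that $n\ge2m$. Then $\lambda_r\le\lambda_n/2$ for $r<m$, and $\kappa\le\lambda_n/2$. Hence $(\kappa+\lambda_n)^m\le3^m\pi_m(\lambda_n)$. For $n<2m$, use $\kappa+\lambda_n\le(1+n^2)\kappa$.

The Poincaré inequality (15), due to Stannat [16], expresses that $\lambda_1=\theta$. Finally, the Dirichlet law with parameter $\alpha+\delta_z$ has density $\theta\mu_z/\alpha_z$ with respect to the one with parameter $\alpha$. So (16) is a restatement of (10). $\square$

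## 3. Urn sequences, Hoeffding decompositions and smoothing

Let $X_1,X_2,\dots$ be as in Section 1.3. Put $\mathcal F_n=\sigma(X_1,\dots,X_n)$ and $\beta_n=\alpha+\sum_{i\le n}\delta_{X_i}$. Recall from [4, 7] that $D$ is $\mathcal F_\infty$-measurable and that $\mathbb E[H(D)\mid\mathcal F_n]=\mathbb E_{\beta_n}H$.

Define $Q_nH=\mathbb E\big[\mathbb E[H\mid\mathcal F_n]\mid D\big]$. This is the multiple integral

$$Q_nH(\mu)=\int_{A^n}\varphi\,d\mu^{\otimes n},\qquad\varphi(x_1,\dots,x_n)=\mathbb E_{\alpha+\delta_{x_1}+\dots+\delta_{x_n}}H.$$

It is also known as the Bernstein–Durrmeyer operator (see [3]).

We need a second norm on fields of order $m\ge1$, in which one variable is frozen:

$$[W]^2=\max_{z\in A}\int W(\mu;z,\cdot)^2\,d\mu^{\otimes(m-1)}.$$

**Lemma 3.** *For $H\in\mathcal P$ and $m\ge1$, at every point of $\Delta$,*

$$|\nabla^mQ_nH|^2\le m!\,n^m\operatorname{Var}_{\mu^{\otimes n}}(\varphi)\le m!\,n^m\,Q_n(H^2),\tag{17}$$

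$$[\nabla^mQ_nH]^2\le4\,(m-1)!\,n^{m+1}\|H\|_\infty^2.\tag{18}$$

**Proof.** The derivatives vanish if $m>n$. Otherwise $\nabla^mQ_nH=m!\binom nm\varphi_m$, where

$$\varphi_m(x_1,\dots,x_m)=\int\varphi\ d\big((\delta_{x_1}-\mu)\otimes\dots\otimes(\delta_{x_m}-\mu)\otimes\mu^{\otimes(n-m)}\big)$$

is the $m$th Hoeffding kernel of $\varphi$ under $\mu^{\otimes n}$. The Hoeffding components are orthogonal, so $\binom nm|\varphi_m|^2\le\operatorname{Var}_{\mu^{\otimes n}}(\varphi)$. With Jensen's inequality, this gives (17).

For fixed $z$, the function $\varphi_m(z,\cdot)$ is the $(m-1)$th Hoeffding kernel of $\varphi(z,\cdot)-\int\varphi(x,\cdot)\mu(dx)$. The latter is a symmetric function of $n-1$ variables, bounded by $2\|H\|_\infty$. Thus $\binom{n-1}{m-1}[\varphi_m]^2\le4\|H\|^2_\infty$, which gives (18). $\square$

Write $P_t=e^{-tL}$ and $T_t=e^{-t\Lambda}=e^{-\kappa t}P_t$.

**Proposition 1.** *The semigroup $P_t$ is Markov. For $H\in\mathcal P$ and $t>0$, at every point of $\Delta$,*

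$$|\nabla^mT_tH|^2\le Ct^{-m}e^{-\kappa t}P_t(H^2),\qquad m\ge0,\tag{19}$$

$$[\nabla^mT_tH]^2\le Ct^{-m-1}\|H\|_\infty^2,\qquad m\ge1.\tag{20}$$

**Proof.** The operator $Q_n$ is symmetric. By the formulae for Dirichlet and multinomial moments, it multiplies a monomial of degree $r$ by

$$q_{n,r}=\prod_{i=0}^{r-1}\frac{n-i}{\theta+n+i},$$

up to terms of lower degree. Hence $Q_n=\sum_rq_{n,r}J_r$.

One checks that $\lambda_nq_{n-1,r}=(\lambda_n-\lambda_r)q_{n,r}$, that is, $LQ_n=\lambda_n(Q_n-Q_{n-1})$. Let $N_t$ be the death process that starts at $N$ and jumps from $n$ to $n-1$ at rate $\lambda_n$. Its backward equation gives

$$P_tQ_N=\sum_{n\le N}\mathbb P(N_t=n)\,Q_n.\tag{21}$$

This is a form of the formula of Ethier and Griffiths [6]. As $N\to\infty$, $Q_N$ tends to the identity on each finite-dimensional space of polynomials of bounded degree. So $P_t$ is Markov, and (19) holds for $m=0$.

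For $m\ge1$, we have $\lambda_n(n^m-(n-1)^m)\ge(n-1)n^m$. By Jensen's inequality, $y(t)=\mathbb EN_t^m$ satisfies $y'\le y-y^{1+1/m}$. Therefore, uniformly in $N$,

$$\mathbb EN_t^m\le e^t(m/t)^m.$$

Now (17), (21) and the Cauchy–Schwarz inequality yield

$$|\nabla^mP_tQ_NH|^2\le m!\;\mathbb EN_t^m\;P_tQ_N(H^2).$$

Let $N\to\infty$, multiply by $e^{-2\kappa t}$ and use $\kappa\ge1$ to get (19). In the same way, (18) gives (20). $\square$

## 4. Main results

Set $R_k=\nabla^k\Lambda^{-k/2}$. By (14), $R_k$ extends to $L^2$, with $\|R_kf\|_2\le\|f\|_2$.

### 4.1. Preliminaries on square functions and sharp functions

We use two theorems of Stein [17, Chapters III and IV]. For any symmetric Markov semigroup and $1<q<\infty$, the functions

$$\sup_t|P_tf|\qquad\text{and}\qquad\Big(\int_0^\infty|t\,\partial_tP_tf|^2\,\frac{dt}t\Big)^{1/2}$$

have $L^q$ norms at most $C_q\|f\|_q$, where $C_q$ depends only on $q$. Define

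$$f_t=t\Lambda T_tf,\qquad S(f)=\Big(\int_0^\infty P_t(f_t^2)\,\frac{dt}t\Big)^{1/2}.$$

**Lemma 4.** *For $2\le q<\infty$, $\|S(f)\|_q\le C\|f\|_q$.*

**Proof.** The case $q=2$ follows from the spectral theorem. Let $q>2$. Since $f_t=e^{-\kappa t}(\kappa tP_tf-t\partial_tP_tf)$, Stein's theorems bound the $L^q$ norm of $(\int f_t^2\,dt/t)^{1/2}$ by $C\|f\|_q$. For $\psi\ge0$,

$$\mathbb E[\psi\,S(f)^2]\le\mathbb E\Big[\sup_tP_t\psi\cdot\int_0^\infty f_t^2\,\frac{dt}t\Big].$$

Conclude by duality, using the maximal theorem with the exponent conjugate to $q/2$. $\square$

For an integrable $h$, put $h_n=\mathbb E[h\mid\mathcal F_n]$ and

$$Mh=\sup_{n\ge0}|h_n|,\qquad h^\#=\sup_{n\ge1}\mathbb E\big[|h-h_{n-1}|\,\big|\,\mathcal F_n\big].$$

The next inequality is classical (see [9]). We recall its proof, since it matters that no regularity of the filtration is needed.

**Lemma 5.** *If $h$ is bounded and $\mathcal F_\infty$-measurable, then $\|h-\mathbb Eh\|_p\le C\|h^\#\|_p$ for $1<p<\infty$.*

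**Proof.** Assume $\mathbb Eh=0$. Let $\sigma$ and $\sigma'$ be the first times at which $|h_n|$ exceeds $s$ and $2s$. On $\{\sigma'<\infty\}$, we have $s\le\mathbb E[|h-h_{\sigma-1}|\mid\mathcal F_{\sigma'}]$. Integrate this over the intersection of $\{\sigma'<\infty\}$ with the $\mathcal F_\sigma$-measurable event

$$\{\sigma<\infty,\ \mathbb E[|h-h_{\sigma-1}|\mid\mathcal F_\sigma]\le\varepsilon s\}.$$

We obtain $\mathbb P(Mh>2s,\ h^\#\le\varepsilon s)\le\varepsilon\,\mathbb P(Mh>s)$. Take $\varepsilon=2^{-p-1}$ and integrate against $s^{p-1}ds$. $\square$

### 4.2. Posterior oscillation and the case $p>2$

The following estimate is the core of the paper.

**Proposition 2.** *For $k\ge1$ and $f$ continuous on $\Delta$,*

$$|R_kf|^\#\le C\Big(\|f\|_\infty+\big(M(S(f)^2)\big)^{1/2}\Big).\tag{22}$$

**Proof.** The bound for each $n$ in the definition of the sharp function is preserved under uniform limits of $f$, because $R_k$ and $S$ are continuous on $L^2$. So we may assume that $f$ is a polynomial with $\|f\|_\infty=1$.

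Put $h=|R_kf|$ and fix $n\ge1$. It suffices to find an $\mathcal F_{n-1}$-measurable $a_n$ such that

$$\mathbb E\big[|h-a_n|\,\big|\,\mathcal F_n\big]\le C\big(1+\mathbb E[S(f)^2\mid\mathcal F_n]^{1/2}\big).\tag{23}$$

Indeed, conditioning (23) on $\mathcal F_{n-1}$ bounds $|h_{n-1}-a_n|$ by the right side of (22).

*Step 1: splitting at the scale of the posterior.* Put $\tau=1/(\kappa+n)$, $F_t=t^{k/2}T_tf_t$ and $c_k=2^{k/2+1}/\Gamma(k/2+1)$. By the spectral theorem,

$$\Lambda^{-k/2}f=U+G,\qquad U=c_k\int_0^\tau F_t\,\frac{dt}t,\qquad G=c_k\int_\tau^\infty F_t\,\frac{dt}t.$$

These integrals converge in a finite-dimensional space of polynomials.

*Step 2: the high frequencies.* Let $\beta=\beta_n$. Its total mass plus one is $1/\tau$. Write $\|\cdot\|_\beta$ for the $L^2$ norm under $\mathbb E_\beta$, and put $\varepsilon_t^2=\mathbb E_\beta[P_t(f_t^2)]$.

Since (19) holds pointwise, it can be integrated under $\mathbb E_\beta$. With $m=0$ and $m=2k$, it gives

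$$\|F_t\|_\beta^2\le Ct^k\varepsilon_t^2,\qquad\mathbb E_\beta|\nabla^{2k}F_t|^2\le Ct^{-k}\varepsilon_t^2.$$

For $t\le\tau$, the second inequality in (14), with $m=2k$, then shows that

$$\|\Lambda_\beta^kF_t\|_\beta^2\le C(t^{-k}+\tau^{-2k}t^k)\,\varepsilon_t^2\le Ct^{-k}\varepsilon_t^2.$$

Now use the first inequality in (14) and the symmetry of $\Lambda_\beta$ under $\mathbb E_\beta$:

$$\begin{aligned}\mathbb E_\beta|\nabla^kU|^2\le\mathbb E_\beta[U\Lambda_\beta^kU]&\le C\iint_{0<s<t<\tau}\|F_s\|_\beta\,\|\Lambda_\beta^kF_t\|_\beta\,\frac{ds}s\frac{dt}t\\&\le C\iint_{0<s<t<\tau}\Big(\frac st\Big)^{k/2}\varepsilon_s\varepsilon_t\,\frac{ds}s\frac{dt}t.\end{aligned}$$

As $2\varepsilon_s\varepsilon_t\le\varepsilon_s^2+\varepsilon_t^2$, the last integral is at most $C\int_0^\tau\varepsilon_t^2\,dt/t$. Therefore

$$\mathbb E\big[|\nabla^kU|^2\mid\mathcal F_n\big]\le C\,\mathbb E[S(f)^2\mid\mathcal F_n].\tag{24}$$

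*Step 3: the low frequencies.* Integration by parts in $t$ gives

$$G=\frac{c_k}2\Big(\tau^{k/2}T_{2\tau}f+\frac k2\int_\tau^\infty t^{k/2-1}T_{2t}f\,dt\Big).\tag{25}$$

By Proposition 1, everywhere on $\Delta$,

$$|\nabla^{k+1}G|+[\nabla^kG]\le C\tau^{-1/2},\qquad[\nabla^{k+1}G]\le C\tau^{-1}.\tag{26}$$

Let $u=(1+|\nabla^kG|^2)^{1/2}$. This is a smooth function, and $|h-u|\le1+|\nabla^kU|$. Put

$$b(z)=\int\nabla^kG(z,\cdot)^2\,d\mu^{\otimes(k-1)},$$

so that $\int b\,d\mu=|\nabla^kG|^2$ and $\max b=[\nabla^kG]^2$.

We differentiate $\int(\nabla^kG)^2d\mu^{\otimes k}$ in the direction $\delta_z-\mu$. The measure $\mu$ enters in three ways: as the base point, as the integrating measure, and through the directions $\delta_{x_i}-\mu$. The last contribution vanishes, because $\nabla^kG$ has mean zero in each variable. Thus

$$u\,\nabla u(z)=\langle\nabla^{k+1}G(z,\cdot),\nabla^kG\rangle+\frac k2\Big(b(z)-\int b\,d\mu\Big).$$

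Now $\int b^2d\mu\le[\nabla^kG]^2u^2$ and $\mu_zb(z)\le u^2$. Together with (26), these give

$$|\nabla u|\le|\nabla^{k+1}G|+\frac k2[\nabla^kG]\le C\tau^{-1/2},\tag{27}$$

$$|\nabla u(z)|\le[\nabla^{k+1}G]+\frac k2\mu_z^{-1/2}[\nabla^kG]\le C\big(\tau^{-1}+(\tau\mu_z)^{-1/2}\big).\tag{28}$$

*Step 4: choice of $a_n$.* If $n=1$, then $\kappa\tau\ge1/2$. By (19) and (25),

$$u\le C\Big(1+\int_\tau^\infty e^{-\kappa t}\,\frac{dt}t\Big)\le C.$$

So (23) follows from (24), with $a_1=0$.

If $n\ge2$, take $a_n=\mathbb E_{\beta_{n-1}}u$. The mass $\vartheta=\theta+n-1$ of $\beta_{n-1}$ satisfies $\vartheta\ge1$ and $1/\tau\le3\vartheta$. By (15) and (27),

$$\operatorname{Var}_{\beta_n}u\le C.$$

Let $z=X_n$. Under $\mathbb E_{\beta_n}$, the variable $\mu_z$ has a Beta law whose parameters sum to $\vartheta+1$, the first being some $a\ge1$. Hence

$$\mathbb E_{\beta_n}\mu_z^{-1/2}=\frac{\Gamma(a-1/2)}{\Gamma(a)}\,\frac{\Gamma(\vartheta+1)}{\Gamma(\vartheta+1/2)}\le C\sqrt\vartheta.$$

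By (16) and (28),

$$|\mathbb E_{\beta_n}u-a_n|\le C\vartheta^{-1}\big(\tau^{-1}+(\vartheta/\tau)^{1/2}\big)\le C.$$

It follows that $\mathbb E[|u-a_n|\mid\mathcal F_n]\le C$. With (24), this proves (23). $\square$

**Proposition 3.** *For $k\ge1$ and $2\le p<\infty$, $\|R_kf\|_p\le C\|f\|_p$.*

**Proof.** Let $p>2$ and $f\in\mathcal P$. For $s>0$, put $f'=\max(-s,\min(s,f))$ and $f''=f-f'$. The functions $|R_kf|$ and $|R_kf'|$ differ by at most $|R_kf''|$. So Proposition 2 gives

$$|R_kf|^\#\le Cs+C\big(M(S(f')^2)\big)^{1/2}+2M(|R_kf''|).$$

Apply Doob's inequality, Lemma 4 with $q=2p$, and the $L^2$ bound for $R_k$. For a suitable constant $C'$,

$$\mathbb P\big(|R_kf|^\#>C's\big)\le Cs^{-2p}\,\mathbb E\min(|f|,s)^{2p}+Cs^{-2}\,\mathbb E\big[f^2\mathbf 1_{\{|f|>s\}}\big].$$

Integration against $s^{p-1}ds$ gives $\big\||R_kf|^\#\big\|_p\le C\|f\|_p$. Since $\mathbb E|R_kf|\le\|f\|_2$, Lemma 5 completes the proof. $\square$

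### 4.3. The case $p<2$

Here we follow the method of [14]. The semilinear estimate that it uses goes back to Brezis and Strauss [5].

**Proposition 4.** *Let $k\in\{1,2\}$. For $f\in L^2$ and $s>0$,*

$$\mathbb P(|R_kf|>s)\le2\|f\|_1/s.$$

*Consequently, $\|R_kf\|_p\le C\|f\|_p$ for $1<p\le2$.*

**Proof.** Put $B=\Lambda^{k/2}$. The semigroup $e^{-tB}$ contracts $L^1$, by subordination when $k=1$. Hence $\mathbb E[\operatorname{sgn}(u)Bu]\ge0$ for every $u$ in the $L^2$ domain of $B$.

Let $\psi_\varepsilon(x)=\max(-s,\min(s,x/\varepsilon))$, and let $\Psi_\varepsilon$ be its primitive vanishing at zero. The functional

$$\tfrac12\|B^{1/2}u\|_2^2+\mathbb E\Psi_\varepsilon(u)-\mathbb E[fu]$$

is convex, continuous and coercive on the domain of $B^{1/2}$. Its minimizer $u_\varepsilon$ lies in the domain of $B$ and solves $Bu_\varepsilon+\psi_\varepsilon(u_\varepsilon)=f$. Multiplying by $\operatorname{sgn}(u_\varepsilon)$, we get $\|\psi_\varepsilon(u_\varepsilon)\|_1\le\|f\|_1$.

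Along a sequence $\varepsilon\to0$, the functions $\psi_\varepsilon(u_\varepsilon)$ converge weakly in $L^2$ to some $v$. Since $d$ is finite, $B^{-1}$ is compact. So $u_\varepsilon\to u=B^{-1}(f-v)$ in $L^2$, and almost everywhere along a subsequence. We conclude that

$$f=Bu+v,\qquad|v|\le s,\qquad\|v\|_1\le\|f\|_1,\qquad|v|=s\ \text{ on }\{u\ne0\}.$$

The function $u$ is a limit of polynomials in the graph norm of $B$. By (14), it belongs to the Sobolev space $H^k_{\rm loc}$ of the interior of $\Delta$, and $R_kBu$ is its weak derivative $\nabla^ku$. Weak derivatives of order at most $k$ of such a function vanish almost everywhere on its zero set. Thus $R_kf=R_kv$ on $\{u=0\}$, and

$$\mathbb P(|R_kf|>s)\le\mathbb P(u\ne0)+s^{-2}\|v\|_2^2\le2\|f\|_1/s.$$

The last assertion follows from the Marcinkiewicz theorem. $\square$

### 4.4. Equivalence of norms and continuity of the divergence

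**Theorem 1.** *Let $D$ be a DF process with arbitrary parameter, and let $1<p<\infty$. There are constants depending only on $k$ and $p$ such that, for all $F\in\mathcal P$:*

(a) *if $k\in\{1,2\}$, both (5) and (6) hold;*

(b) *if $k\ge3$, then (5) holds when $p\ge2$, and (6) holds when $p\le2$.*

*In particular, for $k\in\{1,2\}$, the domain of $\Lambda^{k/2}$ in $L^p(D)$ is the completion of $\mathcal P$ under $\|\cdot\|_{k,p}$.*

**Proof.** For $a>0$, the operator $\kappa^a\Lambda^{-a}$ is an average of the $P_t$, so it contracts $L^p$. Inequality (5) therefore follows by applying Proposition 3 or 4 to each order $1\le m\le k$.

Next, $(\kappa+x)\pi_m(x)=\pi_{m+1}(x)+(\kappa+\lambda_m)\pi_m(x)$. By induction,

$$(\kappa+x)^k=\sum_{m=0}^kc_{k,m}\pi_m(x),\qquad0\le c_{k,m}\le C\kappa^{k-m}.$$

Let $p'$ be conjugate to $p$. For $G\in\mathcal P$, (13) gives

$$\mathbb E[\Lambda^{k/2}F\cdot\Lambda^{k/2}G]=\sum_{m=0}^kc_{k,m}\,\mathbb E\langle\nabla^mF,\nabla^mG\rangle\le C\|F\|_{k,p}\|G\|_{k,p'}.$$

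Since $\Lambda^{k/2}\mathcal P=\mathcal P$, inequality (5) for $p'$ implies (6) for $p$. The same identity and the boundedness of $\Lambda^{-k/2}$ show that $\mathcal P$ is a core for $\Lambda^{k/2}$. This gives the last assertion. $\square$

**Theorem 2.** *For $1<p<\infty$, every polynomial field $V$ of order one satisfies (7), with a constant depending only on $p$.*

**Proof.** Let $F\in\mathcal P$ and $G=\Lambda^{-1}F$, so that $F=(L-\lambda_1)G+(\kappa+\theta)G$. By (11) and (12),

$$\mathbb E[F\,\delta V]=\mathbb E\langle\nabla V,\nabla^2G\rangle+(\kappa+\theta)\,\mathbb E\langle V,\nabla G\rangle.$$

Theorem 1 gives $\|\nabla^2G\|_{p'}+\sqrt\kappa\,\|\nabla G\|_{p'}\le C\|F\|_{p'}$. Conclude by Hölder's inequality and duality. $\square$

**Corollary 1.** *If $\theta\ge1$ and $1<p<\infty$, then every $F\in\mathcal P$ satisfies (8) and*

$$\|F-\mathbb EF\|_p\le C_p\,\theta^{-1/2}\|\nabla F\|_p.\tag{29}$$

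*For $\theta<1$, the same holds with constants depending on $p$ and $\theta$.*

**Proof.** Assume $\mathbb EF=0$. The operator $P_t-\mathbb E$ has norm $e^{-\theta t}$ on $L^2$, and norm at most $2$ on $L^1$ and $L^\infty$. By interpolation, $\|P_tF\|_p\le2e^{-c_p\theta t}\|F\|_p$ for some $c_p>0$. Writing $L^{-1/2}$ as an integral of the semigroup, we get

$$\sqrt\theta\,\|F\|_p\le C\|L^{1/2}F\|_p.\tag{30}$$

Moreover, the operator

$$\Lambda^{1/2}-L^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\kappa t})P_t\,t^{-3/2}\,dt$$

has norm at most $\sqrt\kappa$ on $L^p$. So (5) and (30) give

$$\|\nabla F\|_p\le C\big(1+\sqrt{\kappa/\theta}\,\big)\|L^{1/2}F\|_p.$$

The converse follows by duality from $\mathbb E[L^{1/2}F\cdot L^{1/2}G]=\mathbb E\langle\nabla F,\nabla G\rangle$. Then (30) gives (29). $\square$

**Remark.** Unlike (5), inequality (8) cannot be uniform as $\theta\to0$. In Section 1.1, take $\alpha_0=\alpha_1=\theta/2$ and $F=x$. Then $\|L^{1/2}F\|_p$ is of order $\theta^{1/2}$, whereas $\|\nabla F\|_p$ is of order $\theta^{1/p}$.

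## 5. Connections with Laguerre polynomials and Gamma processes

Let $a_1,\dots,a_d>0$, and give $(0,\infty)^d$ the product of the Gamma$(a_i)$ laws. Set

$$\mathcal L=-\sum_i\big(y_i\partial_i^2+(a_i-y_i)\partial_i\big),\qquad|\mathcal D^mF|^2=\sum_{i_1,\dots,i_m}y_{i_1}\cdots y_{i_m}(\partial_{i_1}\cdots\partial_{i_m}F)^2.$$

The eigenfunctions of $\mathcal L$ are products of Laguerre polynomials of types $a_i-1$.

Dimension-free bounds for the Riesz transform $\mathcal D\mathcal L^{-1/2}$ were proved in [10] for half-integer parameters, and by Nowak [13] when all $a_i\ge1/2$; see also [18]. This is the curvature restriction met in (3). It can now be removed.

**Corollary 2.** *For all $d$, all $a_1,\dots,a_d>0$, $1<p<\infty$ and polynomials $F$,*

$$C_p^{-1}\|\mathcal L^{1/2}F\|_p\le\|\mathcal DF\|_p\le C_p\|\mathcal L^{1/2}F\|_p.$$

*Moreover, (5) and (6) hold in the ranges of Theorem 1, with $\sum_{m\le k}\|\mathcal D^mF\|_p$ and $1+\mathcal L$ in place of $\|F\|_{k,p}$ and $\Lambda$. The constants depend only on $k$ and $p$.*

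**Proof.** Take $\alpha_i=a_i$ for $i\ge1$, let $\alpha_0\to\infty$, and put $y_i=\theta\mu_i$. The law of $y$ converges to the product of Gamma laws, and each of its moments stays bounded.

For a fixed polynomial $F(y)$, the polynomial $\theta^{-m}|\nabla^mF|^2$ converges coefficientwise to $|\mathcal D^mF|^2$. On polynomials of bounded degree, $L/\theta\to\mathcal L$. These operators are diagonalizable, with eigenvalues $\lambda_n/\theta\to n$, so their spectral projections converge as well.

Divide the inequalities of Theorem 1 by $\theta^{k/2}$ and those in (8) by $\theta^{1/2}$, and pass to the limit. $\square$

The masses that a Gamma process gives to disjoint sets are independent Gamma variables. Corollary 2 is therefore also a set of Meyer inequalities for every Gamma process.

## 6. Approximation by statistics of finitely many observations

**Corollary 3.** *Let $2\le p<\infty$, $\theta\ge1$ and $n\ge0$. Put $t=(\theta+n)^{-1/2}$ and $K=tL^{1/2}(1+tL^{1/2})^{-1}$. For every $F\in L^p(D)$,*

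$$C_p^{-1}\|KF\|_p\le\inf_T\|F-T(X_1,\dots,X_n)\|_p\le C_p\|KF\|_p.$$

*The posterior mean attains the infimum up to a factor $2$.*

**Proof.** Put $e(F)=\|F-\mathbb E[F\mid\mathcal F_n]\|_p$. Conditional expectation is a contraction, so the infimum lies between $e(F)/2$ and $e(F)$. The resolvent $(1+tL^{1/2})^{-1}$ is Markov, so $K$ has norm at most $2$. By density, we may assume that $F\in\mathcal P$.

For the upper bound, let $G=(1+tL^{1/2})^{-1}F$, so that $F-G=tL^{1/2}G=KF$. Inequality (29), applied under the posterior law and then averaged, gives $e(G)\le Ct\|\nabla G\|_p$. By (8),

$$e(F)\le2\|F-G\|_p+Ct\|L^{1/2}G\|_p\le C\|KF\|_p.$$

For the lower bound, let $G=Q_nF$. Then $\|F-G\|_p\le e(F)$. By the first inequality in (17),

$$|\nabla G|^2\le n\,\mathbb E\big[(F-\mathbb E[F\mid\mathcal F_n])^2\mid D\big].$$

Since $p\ge2$, this gives $t\|\nabla G\|_p\le e(F)$. Using (8) again,

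$$\|KF\|_p\le2\|F-G\|_p+t\|L^{1/2}G\|_p\le Ce(F).\qquad\square$$
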